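# Super-resolution on the sphere at separation 12/N by the smallest moment relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge10$ be even. We prove that every complex atomic measure on $S^2$ with separation at least $12/N$ is recovered from its spherical harmonic moments of degree at most $N$ by total variation minimization. The best previous constant was $19.2\pi\approx60.3$, for real amplitudes. Under the same hypothesis, the lowest-order moment relaxation and the semidefinite program of Bendory, Dekel and Feuer are both exact. The constant cannot be lowered below $4\pi/\sqrt3\approx7.26$. On $S^d$ we show that separation $8(d+2)/N$ suffices and that the order $d/N$ is optimal.

## 1. The problem and previous results

Let $d\ge2$. Let $V_n$ be the space of real polynomials of degree at most $n$ restricted to $S^d\subset\mathbb R^{d+1}$. It is spanned by the spherical harmonics of degree at most $n$, and the products of elements of $V_a$ and $V_b$ span $V_{a+b}$.

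A set $X=\{\xi_1,\dots,\xi_M\}\subset S^d$ is *$\Delta$-separated* if its pairwise geodesic distances are at least $\Delta$. We want to recover
$$\mu=\sum_{i=1}^M c_i\delta_{\xi_i},\qquad c_i\in\mathbb C\setminus\{0\},$$
from its integrals against $V_N$. We write $\|\cdot\|$ for the total variation norm of a measure and consider three convex programs.

**(TV)** Minimize $\|\mu'\|$ over complex measures $\mu'$ that agree with $\mu$ on $V_N$.

**(SDP$_n$)**, for $2n\le N$. Fix a real basis $(Y_a)$ of $V_n$, and put $H(L)=(L(Y_aY_b))_{a,b}$ for a linear functional $L$ on $V_{2n}$. Minimize $L(1)$ over real $L$ subject to
$$\begin{pmatrix}H(L)&H(\mu)\\ H(\mu)^*&H(L)\end{pmatrix}\succeq0 .$$
For real $\mu$ the constraint reads $H(L)\pm H(\mu)\succeq0$. With $N=2n$, this is the lowest-order moment relaxation of (TV) that contains all the data, in the hierarchy of [6].

**(BDF)**, for $d=2$. Maximize $\operatorname{Re}\int q\,d\mu$ over $q\in V_N\otimes\mathbb C$, subject to $1-|q|^2$ being a sum of squared moduli of trigonometric polynomials in the two spherical angles, with frequencies in $[-N,N]^2$. This is the semidefinite program in Algorithm 1 of [1], written without its Gram matrix. That algorithm then locates the points where $|q|=1$ and solves a linear system for the amplitudes.

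The best previous results known to me are the following.

* Bendory, Dekel and Feuer [1, 2] proved that (TV) recovers real measures on $S^2$ with separation $\nu/N$, for an unspecified constant $\nu$. Their experiments suggested $\nu=2\pi$. They conjectured extensions to complex amplitudes and to higher dimensions.
* Filbir, Schröder and Veselovska [3] obtained the explicit separation $19.2\pi/N$ for (TV) with real amplitudes on $S^2$. (This constant is quoted from memory; no proof below uses it.) Filbir and Schröder [4] obtained $36/(N+1)$ for the analogous problem on $SO(3)$.
* The main theorem of [1] passes from (TV) to (BDF) through a bivariate bounded real lemma. At a fixed matrix size this step is only a relaxation, as noted in [5, 6]. De Castro, Gamboa, Henrion and Lasserre [6] give a convergent hierarchy with an a posteriori test for exactness. I know of no earlier proof that separation of order $1/N$ makes either (BDF) or (SDP$_n$) exact for signed measures.
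* Kunis, Möller and von der Ohe [5] proved that Prony's method succeeds on $S^d$ when $N=2n$ and $n>2.5\pi(d+1)/\Delta+1$. Under the same condition they give a sum-of-squares certificate, for nonnegative measures only.

## 2. New results

Throughout this section $n=\lfloor N/2\rfloor$. We say that **exact recovery holds on $X$** if the following statements hold for every complex measure $\mu$ with support $X$.

1. The measure $\mu$ is the unique solution of (TV).
2. Integration against $|\mu|$ is the unique solution $L$ of (SDP$_n$), and $X$ is the common zero set of the polynomials in $\ker H(L)$.
3. If $d=2$, then (BDF) has value $\|\mu\|$, and $\{|q|=1\}=X$ for every $q$ in the relative interior of its optimal set.

Once $X$ is known, the linear system for the amplitudes has a unique solution. Some selection rule is necessary in statement 3, because $q\equiv1$ is optimal whenever $\mu\ge0$.

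**Theorem 1.** *Let $N\ge10$. Exact recovery holds on every $(6/n)$-separated set in $S^2$. For even $N$ this separation is $12/N$.*

**Theorem 2.** *Let $d\ge2$ and $0<\Delta\le\pi$, and let $\beta_d$ be the first positive zero of the Bessel function $J_{d/2-1}$. If $N\Delta\ge8\sqrt2\,\beta_d$, then exact recovery holds on every $\Delta$-separated set in $S^d$. In particular, $N\Delta\ge8(d+2)$ suffices.*

**Theorem 3.**

*(a) If $0<\nu<4\pi/\sqrt3$, then for all large $N$ some real measure on $S^2$ with separation at least $\nu/N$ is not a solution of (TV).*

*(b) If $0<\nu<8\pi/3$, then for all large $N$ there is a real measure $\mu$ on $S^2$ with separation at least $\nu/N$ for which (SDP$_n$) has value less than $\|\mu\|$.*

*(c) If $\Delta\le1/6$ and (TV) recovers every real $\Delta$-separated measure on $S^d$, then $N\Delta\ge d/5$.*

Thus the optimal asymptotic constant on $S^2$ lies in $[7.25,12]$ for (TV) and in $[8.37,12]$ for (SDP$_n$). I do not determine the exact values. The value $2\pi$ suggested in [1] fails in the worst case. Section 7 also proves the noise estimate of [1] for every $\nu>12$, with explicit constants and in an off-grid form.

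**Method.** The certificates in [2, 3, 4] follow Candès and Fernandez-Granda [7]: one interpolates with a localized kernel and then estimates the result pointwise. We instead construct a polynomial map into a unit sphere that sends $X$ to an orthonormal set. The squares of its coordinates give certificates for all phase patterns at once.

Two ideas come from quantum query complexity. One is to track only the Gram matrix of the map [8]. The other is to move that matrix along a line segment by repeating one small step [9]. No result of that theory is needed.

## 3. Unit maps and recovery

A **unit map of degree $m$** is a map $F$ from $S^d$ to a finite-dimensional real Euclidean space such that $|F|\equiv1$ and the coordinates of $F$ span exactly $V_m$. Its Gram matrix on $X$ is
$$G(F)=\big(\langle F(\xi_i),F(\xi_j)\rangle\big)_{i,j}.$$
We use two elementary constructions.

**Zonal maps.** Let $P_\ell$ be the Gegenbauer polynomial of $S^d$, normalized by $P_\ell(1)=1$, and put $\mathsf P_\ell=(P_\ell(\xi_i\cdot\xi_j))_{i,j}$. The addition theorem shows that $\mathsf P_\ell\succeq0$. It also shows that if $w_0,\dots,w_m>0$ have sum $1$, then $\sum_\ell w_\ell\mathsf P_\ell=G(F)$ for a unit map of degree $m$. The coordinates of this map are suitably scaled orthonormal spherical harmonics.

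**Orthonormalization.** Suppose that $F$ has degree $m$ and $G(F)\succ0$. The vectors $F(\xi_i)$ are then independent, so $V_m$ interpolates arbitrary data on $X$. Let $U$ be their span. Define $R$ to be $\big(\sum_iF(\xi_i)F(\xi_i)^T\big)^{-1/2}$ on $U$ and the identity on $U^\perp$. Then $R$ is positive definite, the vectors $RF(\xi_i)$ are orthonormal, and $\|R\|^2=1/\lambda_{\min}(G(F))$.

Call $X$ **$n$-resolved** if $V_{n-1}$ interpolates on $X$ and some unit map of degree $n$ has Gram matrix $I$.

**Proposition 4.** *If $X$ is $\lfloor N/2\rfloor$-resolved, then exact recovery holds on $X$.*

*Proof.* Put $n=\lfloor N/2\rfloor$ and extend $F(\xi_1),\dots,F(\xi_M)$ to an orthonormal basis. The coordinates $f_a$ of $F$ in this basis satisfy
$$\operatorname{span}\{f_a\}=V_n,\qquad \sum_af_a^2=1,\qquad f_a(\xi_i)=\delta_{ai}.\tag{1}$$

Let $x\notin X$. Choose Lagrange polynomials $l_i\in V_{n-1}$ for $X$, and affine functions $b_i$ with $b_i(\xi_i)=1$ and $b_i(x)=0$. Then $p=1-\sum_il_ib_i\in V_n$ vanishes on $X$, and $p(x)=1$ (compare [5]). By (1), $p$ is a combination of the $f_a$ with $a>M$. Hence
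$$\sum_{i\le M}f_i(x)^2<1\qquad(x\notin X).$$
Put $u_i=\overline{c_i}/|c_i|$ and $q_*=\sum_{i\le M}u_if_i^2$. Then $q_*$ has degree at most $N$, $q_*(\xi_i)=u_i$, and $|q_*|<1$ off $X$.

*Statement 1.* If $\mu'$ is feasible, then
$$\|\mu\|=\int q_*\,d\mu'\le\int|q_*|\,d|\mu'|\le\|\mu'\|.$$
Equality forces $\mu'$ to be supported on $X$. Testing against $f_i^2$ then gives $\mu'=\mu$.

*Statement 2.* The constraint says that the Hermitian form
$$\mathcal B(p,p')=L(|p|^2)+L(|p'|^2)+2\operatorname{Re}\int\bar p\,p'\,d\mu$$
is nonnegative on $(V_n\otimes\mathbb C)^2$. This holds for $L=|\mu|$.

For $a>M$ set $c_a=0$ and $u_a=1$. Every feasible $L$ satisfies
$$0\le\sum_a\mathcal B(f_a,-u_af_a)=\sum_a\big(2L(f_a^2)-2|c_a|\big)=2L(1)-2\|\mu\|.$$
So $|\mu|$ is optimal. If $L$ is any optimal solution, each vector $(f_a,-u_af_a)$ lies in the kernel of the block matrix. The first block row gives
$$L(pf_a)=u_a\int pf_a\,d\mu=\int pf_a\,d|\mu|\qquad(p\in V_n).$$
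These products span $V_{2n}$, so $L=|\mu|$. The kernel of $H(|\mu|)$ consists of the polynomials in $V_n$ that vanish on $X$. We showed above that they have no other common zero.

*Statement 3.* Now set $u_a=0$ for $a>M$. Then
$$1-|q_*|^2=\sum_{a,b}\big(1-\operatorname{Re}u_a\overline{u_b}\big)(f_af_b)^2 .$$
The coefficients are nonnegative, and each $f_af_b$ has degree at most $N$ in each spherical angle. So $q_*$ is feasible.

Every feasible $q$ has $|q|\le1$. Hence the optimal value is $\|\mu\|$, and every optimal $q$ has $q(\xi_i)=u_i$. A relative interior point of the optimal set can be written as $\tau q_*+(1-\tau)q'$ with $0<\tau\le1$ and $q'$ optimal. Its modulus is therefore less than $1$ off $X$. ∎

## 4. Proof of Theorem 1

In this section $d=2$, so the $P_\ell$ are the Legendre polynomials. Fix $n\ge5$ and put
$$h=6/n\le1.2,\qquad s_k=kh,\qquad \mathsf Q_k=\tfrac12(\mathsf P_{k-1}+\mathsf P_k)\succeq0 .$$
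Let $X$ be $h$-separated. We show that $X$ is $n$-resolved.

### 4.1 A step that costs one degree

**Lemma 5.** *Let $(e_k)_{k\ge1}$ be nonnegative and summable, and put*
$$C^+=\sum_{k\ge1}e_k\mathsf P_k,\qquad C^-=\sum_{k\ge1}e_k\mathsf P_{k-1}.$$
*If $F$ is a unit map of degree $m$ with $G(F)\succ C^+$, then some unit map of degree $m+1$ has Gram matrix $G(F)-C^++C^-$.*

*Proof.* For $x\in S^2$, the matrix
$$\sigma(x)=\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix}$$
is unitary and its square is the identity. Let $p_k(x)=\alpha_k\big((x_1+ix_2)^{k-1},0\big)^T$, where $\alpha_k>0$ is chosen so that $|p_k|^2$ has mean $1$ on $S^2$. The entries of $p_k$ are spherical harmonics of degree $k-1$. The entries of
$$\sigma(x)p_k(x)=\alpha_k\big(x_3(x_1+ix_2)^{k-1},\,(x_1+ix_2)^k\big)^T$$
are spherical harmonics of degree $k$.

For $g\in SU(2)$, let $\rho_g\in SO(3)$ be defined by $\sigma(\rho_gx)=g\sigma(x)g^{-1}$. Define $z_k(x)\in L^2(SU(2);\mathbb C^2)$ by $z_k(x)(g)=g^{-1}p_k(\rho_gx)$. Then
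$$\sigma(x)z_k(x)(g)=g^{-1}\sigma(\rho_gx)p_k(\rho_gx).$$
With all invariant measures normalized to mass $1$, Schur orthogonality and the addition theorem give
$$\int Y(\rho_gx)\overline{Y(\rho_gy)}\,dg=\|Y\|_2^2\,P_\ell(x\cdot y)$$
for every spherical harmonic $Y$ of degree $\ell$. Therefore
$$\langle z_k(x),z_k(y)\rangle=P_{k-1}(x\cdot y),\qquad \langle\sigma(x)z_k(x),\sigma(y)z_k(y)\rangle=P_k(x\cdot y).$$

Let $\mathcal H=\bigoplus_{k\ge1}L^2(SU(2);\mathbb C^2)$, regarded as a real Hilbert space, and put
$$v_i=\bigoplus_k\sqrt{e_k}\,\sigma(\xi_i)z_k(\xi_i).$$
The vectors $v_i$ have Gram matrix $C^+$, and the vectors $\sigma(\xi_i)v_i$ have Gram matrix $C^-$.

Take $U$ and $R$ as in Section 3. Define a real linear map $B$ by $BF(\xi_i)=v_i$ and $B=0$ on $U^\perp$. Since $G(F)\succ C^+$, we have $\|B\|<1$. So for small $\epsilon>0$ we can form $D=(\mathrm{Id}-B^*B-\epsilon R^2)^{1/2}$. Set
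$$F'(x)=\sigma(x)BF(x)\ \oplus\ DF(x)\ \oplus\ \sqrt{\epsilon/2}\,(1,x)\otimes RF(x).$$

This is a polynomial map of degree at most $m+1$, so its values lie in a finite-dimensional space. We have
$$|F'|^2=|BF|^2+|DF|^2+\epsilon|RF|^2=1.$$
The coordinates of the last summand span $V_{m+1}$, because $R$ is invertible. Finally, the three summands have Gram matrices $C^-$, $\;G(F)-C^+-\epsilon I$ and $\epsilon I$ on $X$. ∎

### 4.2 Two identities from separation

**Lemma 6.** *Let $A$ be entire of exponential type at most $1$, with $A(s)=O(s^{-2})$ on the real line. Then*
$$\sum_{k\ge1}A(s_k)\mathsf Q_k=\Big(\sum_{k\ge1}A(s_k)\Big)I\qquad\text{if $A$ is odd},\tag{2}$$
$$\sum_{\ell\ge0}\big(A(s_\ell)-A(s_{\ell+1})\big)\mathsf P_\ell=A(0)\,I\qquad\text{if $A$ is even}.\tag{3}$$

*Proof.* The diagonal entries agree because $P_\ell(1)=1$.

For the other entries, let $\Psi(t)=A(h/2+ht)-A(h/2-ht)$. This function is odd, integrable and of type at most $h$. By the Paley–Wiener theorem, its Fourier transform vanishes outside $(-h,h)$. Poisson summation over the half-integers gives
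$$\sum_{\ell\ge0}\Psi(\ell+\tfrac12)\sin\big((\ell+\tfrac12)u\big)=0\qquad(h\le u\le\pi).$$
This series converges uniformly. Mehler's formula
$$P_\ell(\cos\theta)=\frac{\sqrt2}{\pi}\int_\theta^\pi\frac{\sin((\ell+\frac12)u)}{\sqrt{\cos\theta-\cos u}}\,du$$
therefore yields $\sum_\ell\Psi(\ell+\frac12)P_\ell(\cos\theta)=0$ for $h\le\theta<\pi$. By continuity the same holds for $\theta=\pi$.

Since $\Psi(\ell+\frac12)=A(s_{\ell+1})-A(-s_\ell)$, the off-diagonal entries in (2) and (3) vanish. ∎

### 4.3 An auxiliary function

Let
$$\Phi(s)=\left(\frac{32J_2(s/2)}{s^2}\right)^2 .$$
This is an even entire function of type $1$ with $\Phi(0)=1$. On the real line it is nonnegative and $O(|s|^{-5})$. For $p=1,3$ put $\Sigma_p=h\sum_{k\ge1}s_k^p\,\Phi(s_k)$.

**Lemma 7.**

*(a) If $0\le s\le s'\le5$, then $0<\Phi(s')\le\Phi(s)\,e^{-(s'^2-s^2)/25}$.*

*(b) $\Sigma_1>10.5$ and $\Sigma_3<256.05$.*

*Proof.* (a) Let $j_k$ be the positive zeros of $J_2$. The product formula and Rayleigh's sum [10] give
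$$\Phi(s)=\prod_k\Big(1-\frac{s^2}{4j_k^2}\Big)^2,\qquad\sum_kj_k^{-2}=\frac1{12}.$$
In particular $4j_k^2>48$, so $\Phi>0$ on $[0,5]$. On that interval,
$$\frac{d\log\Phi}{d(s^2)}=-\sum_k\frac2{4j_k^2-s^2}\le-\frac1{24}<-\frac1{25}.$$

(b) The Weber–Schafheitlin integrals [10] $\int_0^\infty J_2(u)^2u^{-3}du=\frac1{24}$ and $\int_0^\infty J_2(u)^2u^{-1}du=\frac14$ give
$$\int_0^\infty s\,\Phi(s)\,ds=\frac{32}3,\qquad\int_0^\infty s^3\Phi(s)\,ds=256 .$$

By Poisson's integral for $J_2$, we have $\Phi(s)=\int_{-1}^1e^{isv}\phi(v)\,dv$ for a probability density $\phi$. Away from the origin, the distributional Fourier transforms of $|s|$ and $|s|^3$ are $-2u^{-2}$ and $12u^{-4}$. So for $|u|>1$, the transforms of $|s|\Phi$ and $|s|^3\Phi$ are
$$-2\int\frac{\phi(v)\,dv}{(u-v)^2}\qquad\text{and}\qquad12\int\frac{\phi(v)\,dv}{(u-v)^4}.$$
Both functions and both transforms are continuous and decay at least quadratically. Poisson summation therefore gives
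$$\Sigma_1=\frac{32}3-\int\sum_{j\ne0}\frac{\phi(v)\,dv}{(2\pi j/h-v)^2},\qquad \Sigma_3=256+6\int\sum_{j\neq0}\frac{\phi(v)\,dv}{(2\pi j/h-v)^4}.$$

We have $2\pi/h>5.2$. For $j\ge1$ and $|v|\le1$, one of the two numbers $2\pi j/h\pm v$ exceeds $5.2j$ and the other exceeds $4.2j$. The two correction terms are thus at most
$$\zeta(2)(4.2^{-2}+5.2^{-2})<0.16\qquad\text{and}\qquad6\zeta(4)(4.2^{-4}+5.2^{-4})<0.05 .\qquad∎$$

### 4.4 The initial Gram matrix

For $k\ge0$ define
$$t_k=\Phi(s_k)\big(1-s_k^2/25\big)_+,\qquad e_k=\Phi(s_k)\big(s_k^2/25-1\big)_+ .$$
Let $m$ be the largest integer with $s_m<5$. By Lemma 7(a), $1=t_0>t_1>\dots>t_m>t_{m+1}=0$. Hence
$$G_0=\sum_{\ell=0}^m(t_\ell-t_{\ell+1})\mathsf P_\ell$$
is the Gram matrix of a unit map of degree $m$.

Form $C^\pm$ from $(e_k)$ as in Lemma 5, and put
$$C=\tfrac12(C^++C^-)=\sum_{k\ge1}e_k\mathsf Q_k\succeq0.$$
Apply (3) to $A(s)=\Phi(s)(1-s^2/25)$, for which $A(s_k)=t_k-e_k$. This gives
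$$I-G_0=C^--C^+.\tag{4}$$

**Lemma 8.** *We have $hC\prec I$ and $hC\prec G_0$.*

*Proof.* For $y\ge0$ we have $(y^2-1)_+\le\frac{2}{3\sqrt3}y^3\le0.4y^3$. Take $y=s_k/5$ and apply (2) to $s^3\Phi(s)$. This gives
$$hC\preceq\frac{0.4\,\Sigma_3}{125}\,I\prec I .$$

For the second claim we use the inequality
$$(y^2-1)_+\le0.82y^3-0.8y+0.8y(1-y^2)_+\qquad(y\ge0).\tag{5}$$
For $y\le1$ its right side equals $0.02y^3$. For $y=1+t\ge1$, the right side minus the left side equals
$$0.02-0.34t+1.46t^2+0.82t^3 .$$
This is positive because $0.34^2=0.1156<0.1168=4\cdot0.02\cdot1.46$. So (5) holds.

From (5) and (2) we obtain
$$hC\preceq\frac{0.82\,\Sigma_3-20\,\Sigma_1}{125}\,I+\sum_{\ell=0}^m\frac{2h}{25}\big(s_\ell t_\ell+s_{\ell+1}t_{\ell+1}\big)\mathsf P_\ell .$$
The coefficient of $I$ is negative, since $0.82\cdot256.05<210=20\cdot10.5$. It remains to check that
$$\frac{2h}{25}\big(s_\ell t_\ell+s_{\ell+1}t_{\ell+1}\big)\le t_\ell-t_{\ell+1}\qquad(0\le\ell\le m).\tag{6}$$

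For $\ell=m$ this follows from $t_{m+1}=0$ and $2hs_m<25$.

For $\ell<m$, put
$$\delta=\frac{s_{\ell+1}^2-s_\ell^2}{25}=\frac{h(s_\ell+s_{\ell+1})}{25}\in(0,1).$$
Since $s_\ell<s_{\ell+1}$ and $t_\ell>t_{\ell+1}$, the left side of (6) is at most $\delta(t_\ell+t_{\ell+1})$. By Lemma 7(a),
$$\frac{t_{\ell+1}}{t_\ell}\le e^{-\delta}\Big(1-\frac{\delta}{1-s_\ell^2/25}\Big)\le\frac{1-\delta}{1+\delta}.$$
This rearranges to $\delta(t_\ell+t_{\ell+1})\le t_\ell-t_{\ell+1}$, which proves (6). ∎

### 4.5 Moving to the identity

Put $r=n-m$. Since $m<5/h$ and $n=6/h$, we have $r>1/h$. For $0\le\tau\le1$ let $G_\tau=(1-\tau)G_0+\tau I$. Lemma 8 gives
$$G_\tau\succ hC\succeq C/r.$$
By (4), for $j=0,\dots,r-1$,
$$G_{j/r}-\frac{C^+}r=G_{(j+1/2)/r}-\frac Cr\succ0,\qquad G_{j/r}-\frac{C^+}r+\frac{C^-}r=G_{(j+1)/r}.$$

We can therefore apply Lemma 5 $r$ times, each time with the sequence $(e_k/r)$. Starting from degree $m$ and Gram matrix $G_0$, we reach a unit map of degree $m+r=n$ with Gram matrix $I$.

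Also $G_0\succ0$ and $m\le n-1$, so $V_{n-1}$ interpolates on $X$. Thus $X$ is $n$-resolved, and Proposition 4 proves Theorem 1. ∎

## 5. Proof of Theorem 2

The first step is the Ingham-type eigenfunction argument used in [11, 12]. The second is a quadratic variant of exact amplitude amplification [13].

**Step 1: a Gram matrix larger than $I/2$.** Let $\varphi_i$ be the positive, $L^2$-normalized first Dirichlet eigenfunction of the cap of radius $\Delta/2$ about $\xi_i$, extended by zero. It is zonal about $\xi_i$ and belongs to $H^1(S^d)$. Let $\lambda$ be its eigenvalue.

Cheng's comparison theorem [14] says that, in a complete manifold of nonnegative Ricci curvature, the first Dirichlet eigenvalue of a geodesic ball is at most that of the Euclidean ball of the same dimension and radius. Thus $\lambda\le4\beta_d^2/\Delta^2$.

Let $a_\ell$ be the squared norm of the degree-$\ell$ component of $\varphi_i$, and let $\lambda_\ell=\ell(\ell+d-1)$. The open caps are disjoint. Expanding $\langle\varphi_i,\varphi_j\rangle$ and $\langle\nabla\varphi_i,\nabla\varphi_j\rangle$ in spherical harmonics gives
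$$\sum_\ell a_\ell\mathsf P_\ell=I,\qquad\sum_\ell\lambda_\ell a_\ell\mathsf P_\ell=\lambda I .$$

Put $m=\lfloor N/4\rfloor$. Since $\beta_d>2.4$ and $\Delta\le\pi$, we have $m\ge1$. Moreover,
$$\lambda_{m+1}>(N/4)^2\ge8\beta_d^2/\Delta^2\ge2\lambda.$$
Dropping the terms with $\ell>m$, whose coefficients are nonpositive, we get
$$\sum_{\ell\le m}\Big(1-\frac{\lambda_\ell}{\lambda_{m+1}}\Big)a_\ell\mathsf P_\ell\succeq\Big(1-\frac\lambda{\lambda_{m+1}}\Big)I\succ\frac12I .$$
The coefficients on the left are nonnegative. Their sum is less than $1$, because $\varphi_i$ is not constant. Increase them to positive weights with sum $1$. This yields a unit map $F$ of degree $m$ with $G(F)\succ\frac12I$.

**Step 2: exact orthogonality.** The operator $R$ of Section 3 has $\|R\|^2<2$. Put
$$g=RF/\sqrt2,\qquad b=(\mathrm{Id}-R^2/2)^{1/2}F,\qquad F'=(2\,g\otimes b)\oplus\big(|g|^2-|b|^2\big).$$
Then $|F'|^2=(|g|^2+|b|^2)^2=1$. The coordinates of $g$ span $V_m$, as do those of $b$. So $F'$ is a unit map of degree $2m$.

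The vectors $g(\xi_i)$ are orthogonal, and $|g(\xi_i)|^2=|b(\xi_i)|^2=\frac12$. Hence $G(F')=I$.

Tensoring with $(1,x)/\sqrt2$ raises the degree by one and keeps the Gram matrix equal to $I$. So we can reach degree $n=\lfloor N/2\rfloor\ge2m$. Since $G(F)\succ0$ and $m\le n-1$, the set $X$ is $n$-resolved, and Proposition 4 applies.

Finally, the Rayleigh quotient of $1-|x|^2$ on the unit ball of $\mathbb R^d$ gives $\beta_d^2\le d(d+4)/2$. Hence $8\sqrt2\,\beta_d<8(d+2)$. ∎

## 6. Proof of Theorem 3

Parts (a) and (b) use the hexagonal lattice. Chen and Moitra [15] used this lattice for a related lower bound on the diffraction limit.

Let $\Lambda\subset\mathbb R^2$ be the hexagonal lattice with minimal distance $\nu$. Its dual $\Lambda^*=\{\eta:\eta\cdot\Lambda\subset2\pi\mathbb Z\}$ has minimal distance $4\pi/(\sqrt3\nu)$ and covering radius $4\pi/(3\nu)$. Put $\Gamma(z)=\big(z_1,z_2,\sqrt{1-z_1^2-z_2^2}\big)$ and
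$$\mu_N=-\delta_{\Gamma(0)}+\sum_{v\in\Lambda,\ 0<|v|<N}\delta_{\Gamma(v/N)} .$$
Projection to the plane does not increase distances, so the support of $\mu_N$ is $(\nu/N)$-separated.

**Lemma 9.** *Suppose that, for infinitely many $N$, the polynomial $p_N$ has degree at most $\tau N$ and $|p_N|\le1$ on $S^2$. Then a subsequence of $p_N(\Gamma(z/N))$ converges locally uniformly on $\mathbb C^2$ to an entire function $K$. On $\mathbb R^2$, the function $K$ and each of its derivatives are bounded, and the spectrum of $K$ lies in the closed disc of radius $\tau$.*

*Proof.* A point $w\in\mathbb C^3$ with $\sum w_j^2=1$ can be written as $a\cos(it)+b\sin(it)$, where $a,b\in\mathbb R^3$ are orthonormal and $\sinh t=|\operatorname{Im}w|$. On the great circle through $a$ and $b$, the polynomial $p_N$ is a trigonometric polynomial of degree at most $\tau N$, bounded by $1$. Hence
$$|p_N(w)|\le e^{\tau Nt}\le e^{\tau N|\operatorname{Im}w|}.$$
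Moreover, $N|\operatorname{Im}\Gamma(z/N)|\to|\operatorname{Im}z|$ locally uniformly. Montel's theorem gives an entire limit with $|K(z)|\le e^{\tau|\operatorname{Im}z|}$. Cauchy's estimates and the Paley–Wiener–Schwartz theorem finish the proof. ∎

We also use the following consequence of Poisson summation. If $g$ is a Schwartz function whose Fourier transform vanishes on $\Lambda^*$, then $\sum_{v\in\Lambda}g(v)=0$.

**(a)** Suppose that $\mu_N$ solves (TV) for infinitely many $N$. By Hahn–Banach duality there is $q_N\in V_N$ with $|q_N|\le1$ and $\int q_N\,d\mu_N=\|\mu_N\|$. Thus $q_N$ interpolates the signs of $\mu_N$.

Apply Lemma 9 to $(1-q_N)/2$ with $\tau=1$. The limit satisfies $0\le K\le1$ on $\mathbb R^2$, $K(0)=1$, and $K=0$ on $\Lambda\setminus\{0\}$. Every lattice point is therefore an extremum, so $\nabla K=0$ on $\Lambda$.

The nonzero points of $\Lambda^*$ have norm greater than $1$. Choose a Schwartz function $\chi$ with $\partial_1\chi(0)\ne0$ and with spectrum in a sufficiently small disc about $0$. The Fourier transform of $g=\partial_1(K\chi)$ then vanishes on $\Lambda^*\setminus\{0\}$. It also vanishes at $0$, because $g$ is a derivative. But $\sum_{v\in\Lambda}g(v)=\partial_1\chi(0)\ne0$, a contradiction.

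**(b)** The value of (SDP$_n$) is at most $\|\mu_N\|$. Suppose that equality holds for infinitely many $N$.

A large multiple of surface measure is strictly feasible, so the dual optimum is attained with no gap. Thus there are sums of squares $S_+,S_-$ of elements of $V_n$ such that
$$S_++S_-=1,\qquad\int(S_+-S_-)\,d\mu_N=\|\mu_N\|.$$
It follows that $S_-$ equals $1$ at $\Gamma(0)$ and $0$ at the other atoms. Write $S_-=\sum_kb_k^2$ with $b_k\in V_n$, and put $p_N=\sum_kb_k(\Gamma(0))\,b_k$. Then $|p_N|\le1$ by Cauchy–Schwarz, and $p_N$ agrees with $S_-$ at the atoms.

Lemma 9 with $\tau=\frac12$ gives a limit $K$ with $K(0)=1$ and $K=0$ on $\Lambda\setminus\{0\}$. Since $4\pi/(3\nu)>\frac12$, some $\eta\in\mathbb R^2$ has distance greater than $\frac12$ from $\Lambda^*$. Choose a Schwartz function $\chi$ with $\chi(0)=1$ and with spectrum in a sufficiently small disc about $0$. The spectrum of $g(z)=K(z)\chi(z)e^{i\eta\cdot z}$ then misses $\Lambda^*$. But $\sum_{v\in\Lambda}g(v)=1$, a contradiction.

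**(c)** Let $X$ be a maximal $\Delta$-separated set. The caps of radius $\Delta$ about its points cover $S^d$. Each has normalized area at most $\frac12\sin^d\Delta$, as the substitution $\sin\theta=\sin\Delta\sin\theta'$ in $\int_0^\Delta\sin^{d-1}\theta\,d\theta$ shows. Hence $|X|\ge2\Delta^{-d}$.

Recovery implies that no nonzero real measure on $X$ annihilates $V_N$. Therefore
$$2\Delta^{-d}\le|X|\le\dim V_N\le2\binom{N+d}d\le2\Big(\frac{e(N+d)}d\Big)^d .$$
This gives $N\Delta\ge d(1/e-\Delta)\ge d/5$. ∎

## 7. Noisy data

Let $\mathcal F_N\mu$ be the vector of moments of $\mu$ in a basis of $V_N$ that is orthonormal for surface measure. Write $|S^d|$ for the total area.

**Corollary 10.** *Let $X$ be $n$-resolved, and let $N=2n+r$ with $r\ge1$. Suppose that $\|y-\mathcal F_N\mu\|_2\le\varepsilon$. Let $\hat\mu$ be any complex measure with $\|y-\mathcal F_N\hat\mu\|_2\le\varepsilon$ and $\|\hat\mu\|\le\|\mu\|$. Put $\varepsilon'=2|S^d|^{1/2}\varepsilon$ and $\omega(\theta)=\frac13\min\{1,r^2\theta^2/\pi^2\}$. Then*
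$$\int\omega\big(\operatorname{dist}(x,X)\big)\,d|\hat\mu|(x)\le\varepsilon' .$$
*If $\mu$ and $\hat\mu$ are supported on a common $\gamma$-separated grid, then*
$$\|\hat\mu-\mu\|\le\big(1+2/\omega(\gamma)\big)\,\varepsilon' .$$

On $S^2$, with separation $\nu/N$ for a fixed $\nu>12$ and $N$ large, Section 4 allows $n=\lceil6N/\nu\rceil$. Then $r\ge(1-12/\nu)N-2$. For $\mathrm{SRF}=1/(\gamma N)\ge1$ we obtain the bound $C_\nu\,\mathrm{SRF}^2\varepsilon$ of [1], now also for complex amplitudes.

*Proof.* The Fejér kernel
$$\kappa(\theta)=\Big(\frac{\sin((r+1)\theta/2)}{(r+1)\sin(\theta/2)}\Big)^2$$
is a polynomial of degree $r$ in $\cos\theta$. We first show that $\kappa\le1-\omega$ on $[0,\pi]$.

We have $\kappa(\theta)=\mathbb E\cos(Z\theta)$, where $Z$ is the difference of two independent uniform variables on $\{0,\dots,r\}$. Here $\mathbb EZ^2\ge r^2/6$. For $\theta\le\pi/r$ the claim follows from $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$. On $[\pi/r,2\pi/(r+1)]$ the kernel decreases, and beyond that interval it is at most $\frac14$. This proves the claim.

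With $f_i$ as in (1), put $\psi_i(x)=f_i(x)^2\kappa(\operatorname{dist}(x,\xi_i))$ for $i\le M$. Then
$$\psi_i\in V_N,\qquad\psi_i\ge0,\qquad\psi_i(\xi_j)=\delta_{ij},\qquad\sum_i\psi_i\le1-\omega(\operatorname{dist}(\cdot,X)).$$
For any unimodular numbers $u_i$, the polynomial $q=\sum_iu_i\psi_i$ has $|q|\le1$. Parseval's identity and Cauchy–Schwarz give
$$\Big|\int q\,d(\hat\mu-\mu)\Big|\le\varepsilon'.$$
Taking $u_i=\overline{c_i}/|c_i|$ yields
$$\|\mu\|\le\varepsilon'+\|\hat\mu\|-\int\omega(\operatorname{dist}(\cdot,X))\,d|\hat\mu|,$$
which proves the first estimate.

Optimizing over the phases instead gives $\sum_i\big|c_i-\int\psi_i\,d\hat\mu\big|\le\varepsilon'$. Hence
$$\|\hat\mu-\mu\|\le\varepsilon'+2|\hat\mu|(S^d\setminus X).$$
On a $\gamma$-separated grid, the first estimate bounds $|\hat\mu|(S^d\setminus X)$ by $\varepsilon'/\omega(\gamma)$. ∎

## References

1. T. Bendory, S. Dekel, A. Feuer, *Super-resolution on the sphere using convex optimization*, arXiv:1412.3282.
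2. T. Bendory, S. Dekel, A. Feuer, *Exact recovery of Dirac ensembles from the projection onto spaces of spherical harmonics*, arXiv:1412.3284.
3. F. Filbir, K. Schröder, A. Veselovska, *Super-resolution on the two-dimensional unit sphere*, arXiv:2107.10762 (extended version of *Recovery of atomic measures on the unit sphere*).
4. F. Filbir, K. Schröder, *Exact recovery of discrete measures from Wigner D-moments*, arXiv:1606.05306.
5. S. Kunis, H. M. Möller, U. von der Ohe, *Prony's method on the sphere*, SMAI J. Comput. Math. S5 (2019), 87–97.
6. Y. De Castro, F. Gamboa, D. Henrion, J.-B. Lasserre, *Exact solutions to super resolution on semi-algebraic domains in higher dimensions*, arXiv:1502.02436.
7. E. Candès, C. Fernandez-Granda, *Towards a mathematical theory of super-resolution*, arXiv:1203.5871.
8. H. Barnum, M. Saks, M. Szegedy, *Quantum query complexity and semi-definite programming*, IEEE Conference on Computational Complexity, 2003.
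9. A. Belovs, D. Yolcu, *One-way ticket to Las Vegas and the quantum adversary*, arXiv:2301.02003.
10. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944, Chapters XIII and XV.
11. V. Komornik, P. Loreti, *Fourier Series in Control Theory*, Springer, 2005.
12. V. A. Yudin, *Lower bounds for spherical designs*, Izv. Math. 61 (1997).
13. G. Brassard, P. Høyer, M. Mosca, A. Tapp, *Quantum amplitude amplification and estimation*, Contemp. Math. 305 (2002).
14. S.-Y. Cheng, *Eigenvalue comparison theorems and its geometric applications*, Math. Z. 143 (1975).
15. S. Chen, A. Moitra, *Algorithmic foundations for the diffraction limit*, STOC 2021.
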